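\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Zhu}{\operatorname{Zhu}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}

\title[Rationality under change of Virasoro element]{Rationality of vertex operator superalgebras under change of Virasoro element}
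\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vertex operator superalgebra strongly generated by finitely many vectors of positive rational weight, and shift its Virasoro element along commuting currents. We prove that if $V$ is rational for one shift, then it is rational for every shift with finite dimensional Zhu algebra, and that these include all generic shifts. This follows from a derived equivalence of module categories which does not require rationality. Under geometric conditions on the associated variety, we also show that the remaining Zhu algebras of a rational $V$ are finite products of simple superalgebras.
\end{abstract}
\maketitle

\section{Introduction}

A vertex operator superalgebra $V$ with a space $\h$ of commuting currents has a family of Virasoro elements $\omega_h=\omega-L(-1)h$, $h\in\h$. Each of them has its own admissible modules, and hence its own notion of rationality. This freedom matters for the affine vertex algebras $V_k(\g)$ at admissible levels. Their characters are modular invariant \cite{KW} and their category $\cO$ is semisimple \cite{AM}, \cite{A2}, yet at non-integral levels they are not rational for the Sugawara element. They become rational after a small generic shift. This was shown by Dong, Li and Mason \cite{DLM1} for $sl_2$, and in general by Lin \cite{Lin}, who also treated several affine superalgebras and minimal $W$-algebras. The Weyl vertex algebra is studied from this point of view in \cite{BBOPY}, \cite{Lin}. Semisimplicity conditions of this kind are the hypotheses of the modular invariance theorems in \cite{E}, \cite{AE1}, \cite{AEL}.

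This raises the question of whether rationality is a property of $V$ or only of the pair $(V,\omega_h)$. The hyperplanes on which a mode of a generator has degree zero cut $\h$ into chambers. The admissible modules can change when $h$ crosses such a wall, and on the wall the Zhu algebra is often infinite dimensional. For $V_k(\g)$ the affine Weyl group permutes the chambers transitively, but in general no symmetry relates them. A related question, about categories defined by different support conditions, is raised at the end of the introduction of \cite{AEL}.

We show that rationality is a property of $V$. Assume that $V$ is strongly generated by finitely many vectors of positive weight. {\em If $V$ is $\omega_h$-rational for one $h$, then it is $\omega_h$-rational exactly when the Zhu algebra for $\omega_h$ is finite dimensional, and this is the case in every chamber} (see Theorem \ref{main}). More generally, if one Zhu algebra in the family is finite dimensional, then the categories of finitely generated admissible modules for all chambers are derived equivalent (see Theorem \ref{derived}). We do not assume that $V$ is simple, self-dual or quasi-lisse, and the proof uses no classification of modules.

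We also determine what rationality means on the walls, where the original Virasoro element usually lies. Arakawa and van Ekeren proved that the Zhu algebra of $V_k(\g)$ at an admissible level is a finite product of simple algebras \cite[Theorem 3.4]{AE2}. We prove this for every rational, relatively cofinite $V$ whose associated variety has symplectic singularities along its finitely many leaves. In that case all admissible modules form a category equivalent to that of modules over the Zhu algebra (see Theorem \ref{walls}).

These results come from a theorem on filtered algebras (Theorem \ref{algebra}). For quantized symplectic resolutions, derived equivalences between the categories $\cO$ of different chambers were conjectured by Braden, Licata, Proudfoot and Webster \cite{BLPW} and proved by Losev \cite{Lo}. Our algebras come with no resolution, and their categories $\cO$ need not be highest weight categories. We use instead local cohomology along attracting sets, an idea taken from variation of GIT quotients \cite{HL}, \cite{BFK}, together with algebraic microlocalization \cite{AVV}. The main difficulty is that semisimplicity controls only $\Ext^1$, whereas crossing a wall shifts different simple modules by different amounts. We remove the higher extensions by comparing this shift with a growth inequality modelled on Joseph's \cite{J}.

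Section 2 attaches filtered algebras to each Virasoro element. Section 3 proves the theorem on filtered algebras, and Section 4 deduces the invariance of rationality. Section 5 treats the Zhu algebras on the walls.

\section{Preliminaries}

\subsection{Basics}
Throughout, $V=\bigoplus_{n\in\Q}V_n$ is a vertex operator superalgebra over $\C$ in the sense of \cite{Lin}, with Virasoro element $\omega$. We assume that $V$ is strongly generated by finitely many vectors of positive conformal weight. Modules over superalgebras are $\Z_2$-graded, and morphisms are even.

Let $\h$ be a finite dimensional $\Q$-vector space of even vectors in $V_1$. We assume that $h_{(0)}h'=0$ for $h,h'\in\h$, and that each $h_{(0)}$ is diagonalizable on $V$ with rational eigenvalues. Then $\omega_h=\omega-L(-1)h$ satisfies the Virasoro relations, with grading operator
$$L_h(0)=L(0)+h_{(0)}.$$
We do not require the eigenspaces of $L_h(0)$ on $V$ to be finite dimensional. If $h_{(0)}v=\alpha(h)v$ for all $h$, we say that $v$ and its modes have {\em charge} $\alpha$. The {\em $h$-degree} of $v_{(n)}$ is $\wt v+\alpha(h)-n-1$.

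An {\em $\omega_h$-admissible module} is a weak module with a grading $M=\bigoplus_{n\in\R_{\geq0}}M(n)$ such that each mode changes degrees by its $h$-degree. We call $V$ {\em $\omega_h$-rational} if every such module is a direct sum of irreducible graded submodules. We write $\Zhu_h$ for the Zhu algebra of $(V,\omega_h)$. It acts on each $M(0)$ by the modes of $h$-degree zero, and every $\Zhu_h$-module occurs as some $M(0)$ \cite{Z}, \cite{DK}.

Fix strong generators $a^1,\dots,a^l$ of positive weight which are homogeneous for parity, weight and charge. Their modes are called {\em letters}, and products of letters are called {\em words}. The {\em length} of a word is the sum of the weights $\wt a^i$ of its letters.

\begin{lemma}\label{pbw}
The following hold after applying the operators to a vector $w$ of a weak module.\\
(1) A mode of $v\in V_p$ is a linear combination of words of length at most $p$.\\
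(2) Permuting the letters of a word of length $p$ changes it by the usual sign and by words of length at most $p-1$.\\
These identities respect degree and charge. For $w$ of a fixed degree in an $\omega_h$-admissible module, they can be chosen independently of $w$ and of the module.
\end{lemma}
\pf Part (1) follows from the formulas for the modes of derivatives and normally ordered products. Part (2) follows from (1) and the commutator formula, since $\wt(a^i_{(m)}a^j)\leq\wt a^i+\wt a^j-1$ for $m\geq0$. In an admissible module, the degree of $w$ bounds all the sums involved. \qed

\medskip
Hence words can be brought to the form $u_+u_0u_-$, where the letters of $u_+$, $u_0$, $u_-$ have positive, zero and negative $h$-degree respectively. For a weak module $M$, let $\Omega_h(M)$ be the space of vectors killed by all letters of negative $h$-degree. Such a vector $w$ is killed by all words of negative $h$-degree. Let $M^w(n)$ be the span of the vectors $uw$, where $u$ is a word of $h$-degree $n$. For $w$ of definite parity, the external direct sum $\bigoplus_nM^w(n)$ is an admissible module. It follows that $\Omega_h(M)$ is a $\Zhu_h$-module.

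\subsection{Truncated mode algebras}
The following algebras are variants of those in \cite{DLM2}, \cite{MNT}. Fix $h$, and a positive integer $K$ such that the eigenvalues of $L(0)$ and $L_h(0)$ on $V$ lie in $\frac1K\Z$. An {\em $h$-graded module} is an $\omega_h$-admissible module with degrees in $\frac1K\Z_{\geq0}$. Every $\omega_h$-admissible module is a direct sum of shifts of such modules.

Let $N\in\frac1K\Z_{\geq0}$ and $M_{\leq N}=\bigoplus_{n\leq N}M(n)$. Let $P$ be the span of the maps $ue:M_{\leq N}\to M$, regarded as natural transformations on $h$-graded modules. Here $u$ is a word and $e$ is the projection onto the component of a given degree and parity. By Lemma \ref{pbw}, $P$ is itself an $h$-graded module. Its subspace
$$A=A_{h,N}=P_{\leq N}$$
is an algebra under composition, and $P$ is a right $A$-module. In particular, $A_{h,0}=\Zhu_h\rtimes\Z_2$. The functor $M\mapsto M_{\leq N}$ to $A$-modules is exact, and it sends irreducible modules to simple modules or to zero. It has the left adjoint $\Phi(X)=P\otimes_AX$. Ordering the letters, we obtain
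\begin{equation}\label{induced}
\Phi(X)_{\leq N}=X,\qquad \Phi(X)=\sum_{u_+}u_+X.
\end{equation}
The operator $\zeta$ which acts on $M(n)$ as $L_h(0)-n$ is a central element of $A$.

Let $F_pA$ be the span of the elements $ue\in A$ with $u$ of length at most $p/K$.

\begin{lemma}\label{filtration}
Each $F_pA$ is finite dimensional. The symbols of the even letters of $h$-degree zero are central in $\gr A$, and $\gr A$ is a finite module over the algebra they generate.
\end{lemma}
\pf Centrality follows from Lemma \ref{pbw}(2). If $u_+u_0u_-e$ is a nonzero element of $A$, the $h$-degrees of $u_\pm$ lie between $-N$ and $N$. This leaves finitely many choices of $u_\pm$. There are finitely many letters of $h$-degree zero, and the odd ones have square zero in $\gr A$. \qed

\subsection{The categories $\cO_h$}
When $\Zhu_h$ is finite dimensional, let $\cO_h$ be the category of finitely generated weak modules which admit an $\omega_h$-admissible grading.

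\begin{lemma}\label{finite}
If $V$ is $\omega_h$-rational, then $\Zhu_h$ is finite dimensional. If $\Zhu_h$ is finite dimensional, the following hold.\\
(1) Finitely generated $\omega_h$-admissible modules have finite dimensional homogeneous components.\\
(2) $\cO_h$ consists of the weak modules of finite length whose composition factors $L$ satisfy $\Omega_h(L)\neq0$. It has finitely many simple objects.\\
(3) $V$ is $\omega_h$-rational if and only if $\cO_h$ is semisimple.
\end{lemma}
\pf If $V$ is $\omega_h$-rational, then $A_{h,0}=\Phi(A_{h,0})(0)$ is a semisimple $\C$-algebra of countable dimension. Hence it is finite dimensional (cf.\ \cite{Lin}).

(1) It suffices to show that $A=A_{h,N}$ is finite dimensional, and we use induction on $N$. Let $e$ be the projection onto degree zero. The spaces $Ae$ and $eA$ are finite over $A_{h,0}$, so $AeA$ is finite dimensional. The module $\Phi(A/AeA)$ vanishes in degree zero. Shifting its grading makes $A/AeA$ a finitely generated $A_{h,N-1/K}$-module.

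(2) Let $M$ be finitely generated and admissible. The operator $L_h(0)-\deg$ is an endomorphism of $M$, and it satisfies a polynomial equation by (1). So $M$ is a sum of finite dimensional generalized eigenspaces of $L_h(0)$. Every nonzero subquotient contains a nonzero $\Zhu_h$-module in its $\Omega_h$, and so has an $L_h(0)$-eigenvalue in a fixed finite set. Hence $M$ has finite length. Conversely, on a weak module as in (2), $L_h(0)$ is locally finite and the real parts of its eigenvalues are bounded below. They give an admissible grading. A simple object is determined by its lowest component, which is a simple $A_{h,0}$-module.

(3) For the grading just constructed, all submodules are graded. This gives one implication. If $\cO_h$ is semisimple, every admissible module is a sum of simple objects of $\cO_h$, so $L_h(0)-\deg$ is diagonalizable on it. In each eigenspace all submodules are graded, which gives the other implication. \qed

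\medskip
A {\em wall} is a hyperplane in $\h\otimes\R$ on which a letter of nonzero charge has degree zero. The walls form a locally finite arrangement. We call $h\in\h$ {\em generic} if it lies on no wall.

\begin{lemma}\label{chamber}
Let $h$ be generic, and let $h'\in\h$ lie in the closure of its chamber. If $\Zhu_{h'}$ is finite dimensional, then so is $\Zhu_h$, and $\cO_h=\cO_{h'}$.
\end{lemma}
\pf A letter of negative $h'$-degree has negative $h$-degree, so $\Omega_h(M)\subset\Omega_{h'}(M)$. A letter of $h$-degree zero has charge zero, and hence $h'$-degree zero. Thus every cyclic $\Zhu_h$-module lies in a cyclic $\Zhu_{h'}$-module, and $\Zhu_h$ is finite dimensional.

If $\Omega_{h'}(M)\neq0$, it contains a nonzero finite dimensional $\Zhu_{h'}$-module. Choose in it an eigenvector of $(h-h')_{(0)}$ whose eigenvalue has least real part. This vector lies in $\Omega_h(M)$. Now apply Lemma \ref{finite}(2). \qed

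\section{Categories $\cO$ of filtered algebras}

This section does not involve vertex algebras. We consider a $\C$-algebra $A$ with the following properties.

\medskip\noindent
(A1) $A=\bigoplus_{j\in\Z}A_j$ is graded, and there is $\nu\in A_0$ with $[\nu,a]=ja$ for $a\in A_j$. We call $j$ the {\em charge}.\\
(A2) $A$ has an exhaustive algebra filtration $F_0A\subset F_1A\subset\cdots$ by finite dimensional graded subspaces. There are central bihomogeneous elements $x_1,\dots,x_r\in\gr A$ of positive filtration degree such that $\gr A$ is finite over the polynomial ring $S=\C[x_1,\dots,x_r]$.\\
(A3) $B_+$ is finite dimensional, where $B_\pm=A_0/\sum_{j>0}A_{\pm j}A_{\mp j}$.

\subsection{Growth of modules}
The algebra $A$ is Noetherian. A monomial in the $x_i$ of charge $j$ with no nontrivial divisor of charge zero has degree $O(|j|+1)$. Hence there is a constant $c$ such that
\begin{equation}\label{generation}
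A_j=(F_{c(|j|+1)}A_j)\,A_0=A_0\,(F_{c(|j|+1)}A_j).
\end{equation}

Let $\cG$ be the category of graded left $A$-modules. Let $\cT_+$ (resp.\ $\cT_-$) consist of the finitely generated ones whose charges are bounded below (resp.\ above). For a finitely generated $M\in\cG$, we form $\gr M$ using a good filtration by graded subspaces.

Fix $\lambda\in\C$. The operator $z$ which acts on $M_j$ as $\nu-j-\lambda$ is a natural endomorphism of $M\in\cG$. Let $\cO_\pm^\lambda$ consist of the objects of $\cT_\pm$ on which $z$ is nilpotent. Forgetting gradings identifies $\cO_\pm(A)=\bigoplus_{\lambda\in\C/\Z}\cO_\pm^\lambda$ with the category of finitely generated $A$-modules on which $\pm\nu$ is locally finite, with eigenvalues whose real parts are bounded below.

\begin{lemma}\label{growth}
(1) Every $N\in\cT_+$ has finite dimensional components, and each $x_i$ of charge $\leq0$ is nilpotent on $\gr N$. If $N\neq0$, then $\dim N_{\leq n}$ grows like $n^{d(N)}$, where $d(N)$ is the Krull dimension of $\gr N$. We put $d(0)=-\infty$.\\
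(2) Suppose that $N\in\cG$ has finite dimensional components, its charges are bounded below, and $z$ is locally nilpotent. Then $N$ has finite length and lies in $\cO_+^\lambda$. The charges of all objects of $\cO_+^\lambda$ have a common lower bound.\\
(3) If a simple $L\in\cO_+^\lambda$ is killed by an ideal $J$ with $\dim F_p(A/J)=O(p^q)$, then $2d(L)\leq q$.
\end{lemma}
\pf (1) By (\ref{generation}), the lowest component of $N$ is a finitely generated $B_+$-module, and the submodule it generates has finite dimensional components. The quotient has a larger lowest charge, so repeating the argument proves the first claim. The nilpotence follows. Thus $\gr N$ is finite over the ring $S_+$ generated by the variables of positive charge, and this gives the growth.

(2) The lowest component of a nonzero subquotient is a $B_+$-module. If its charge is $j$, then $\lambda+j$ is an eigenvalue of $\nu$ on $B_+$. So $j$ lies in a fixed finite set, and both claims follow.

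(3) Shift the grading so that $L_0$ is the lowest component. It is a simple finite dimensional $A_0$-module, so some $F_{p_0}A_0$ maps onto $\End L_0$. By simplicity and (\ref{generation}), $F_{c(j+1)}A_j$ maps $L_0$ onto $L_j$, and $F_{c(j+1)}A_{-j}$ kills no nonzero vector of $L_j$. Hence, for $j,j'\leq n$, every linear map $L_j\to L_{j'}$ is the restriction of an element of $F_{2c(n+1)+p_0}A$ which kills $L_{<j}$. By triangularity,
$$(\dim L_{\leq n})^2\leq\dim F_{2c(n+1)+p_0}(A/J).$$
The inequality follows. \qed

\subsection{Local cohomology}
We recall algebraic microlocalization \cite{AVV}, keeping track of the charge. Let $\tilde A=\bigoplus_pF_pA\,\tau^p$ be the Rees algebra, and let $I\subset\{1,\dots,r\}$. Let $S_I$ be the set of bihomogeneous lifts to $\tilde A$ of monomials in the $x_i$, $i\in I$. Its elements are ad-nilpotent in $\tilde A/\tau^n$, so they form an Ore set there. For a finitely generated bigraded module $\tilde M$, put
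$$\tilde M_I=\varprojlim_nS_I^{-1}(\tilde M/\tau^n\tilde M),$$
taking the limit in each bidegree. This functor is exact by the Artin--Rees lemma for the central element $\tau$. Hence it equals $\tilde A_I\otimes_{\tilde A}-$. The graded algebras $A_I=\tilde A_I/(\tau-1)$ therefore have the following properties.

\medskip\noindent
(a) There are compatible maps $A=A_\emptyset\to A_I\to A_{I'}$ for $I\subset I'$, and $A_I$ is flat on both sides over $A$.\\
(b) For finitely generated $M\in\cG$, the module $A_I\otimes_AM$ has an exhaustive $\Z$-filtration which is complete in each charge. Its associated graded module is $(\gr M)[x_i^{-1}:i\in I]$. The same holds for right modules.\\
(c) If an ideal $J$ kills $M$, it kills $A_I\otimes_AM$, since $A_I\otimes_AA/J=(A/J)_I$.\\
(d) The identity in (A1) holds in $A_I$, so $A_I\otimes_A-$ commutes with $z$.

\medskip
A set $U$ of indices gives a \v Cech complex
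$$A\longrightarrow\bigoplus_{i\in U}A_{\{i\}}\longrightarrow\bigoplus_{I\subset U,\,|I|=2}A_I\longrightarrow\cdots,$$
with $A$ in degree zero. Let $\Gamma_+$, $\Gamma_-$, $\Gamma_0$ be the functors of tensoring with this complex, where $U$ indexes respectively the variables of negative charge, the variables of positive charge, and all variables. They act on the derived category of $\cG$ with amplitude in $[0,r]$. For finitely generated $M$ and each such functor $\Gamma$, the cohomology of $\gr\Gamma M$ is the local cohomology of $\gr M$ along the chosen variables.

Call a graded $A$-bimodule $E$ {\em good} if it has an exhaustive bimodule filtration by graded subspaces, bounded below, such that the two actions of $S$ on $\gr E$ agree and $\gr E$ is finite over $S$.

\begin{lemma}\label{cech}
Let $M\in\cG$ be finitely generated.\\
(1) If $H^*(\gr\Gamma M)_j$ is finite dimensional, then $\dim H^i(\Gamma M)_j\leq\dim H^i(\gr\Gamma M)_j$, and the two Euler characteristics agree.\\
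(2) The charges of $H^*(\Gamma_+M)$ are bounded below, and those of $H^*(\Gamma_-M)$ are bounded above.\\
(3) If $M$ is a good bimodule, then $H^q(\Gamma_0M)$ is killed on the left by an ideal $J_q$ with $\dim F_p(A/J_q)=O(p^q)$.
\end{lemma}
\pf A complete, exhaustively filtered complex is acyclic if its associated graded complex is. This reduces (1) to the case of a finite filtration. By (1), it suffices to check (2) for $\gr M$. A finite free resolution reduces this to the module $S$, where it is clear.

(3) Put $C=\Gamma_0M$ and $H=H^q(C)$. By local duality, $H^i(\gr C)$ is the graded dual of a finite $S$-module of dimension at most $i$. So each $C/F_pC$ has finite dimensional cohomology. By completeness, $H=\varprojlim_pH^q(C/F_pC)$ in each charge. Thus the induced filtration on $H$ is separated, and $\gr H$ is a subquotient of $H^q(\gr C)$.

Let $D$ be the bimodule of linear forms on $H$ which vanish on some $F_pH$. Then $\gr D$ is the graded dual of $\gr H$. So $D$ is good and $\dim F_pD=O(p^q)$. Let $\delta_1,\dots,\delta_s$ generate $D$ on the left, and let $J_q$ be the right annihilator of $D$. The map $a\mapsto(\delta_1a,\dots,\delta_sa)$ embeds $A/J_q$ in $D^s$, which gives the growth bound. Since $D$ separates the points of $H$, we have $J_qH=0$. \qed

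\begin{lemma}\label{adjoint}
Let $N\in\cT_+$, and let $Y$ be a bounded complex in $\cG$. The natural maps give isomorphisms
\begin{align}
\RHom(N,\Gamma_+Y)&\cong\RHom(N,Y),\label{adj1}\\
\RHom(Y,N)&\cong\RHom(\Gamma_-Y,N),\label{adj2}\\
\Gamma_+\Gamma_0Y&\cong\Gamma_+\Gamma_-Y.\label{adj3}
\end{align}
\end{lemma}
\pf Let $W$ be a graded $A_I$-module. Suppose first that $I$ contains an index of charge $\leq0$. Then $A_I\otimes_AN=0$ by (b), so $\RHom(N,W)=0$ by flatness. This proves (\ref{adj1}). By Lemma \ref{cech}(2) and passage to direct limits, the cohomology modules of $\Gamma_+W$ are unions of objects of $\cT_+$. The lowest nonzero one would receive a nonzero map from such an object, contrary to (\ref{adj1}). Thus $\Gamma_+W$ is acyclic, which proves (\ref{adj3}).

Suppose next that $I$ contains an index of positive charge. The graded dual $N^\vee$ is a right module with charges bounded above. Applying (b) to its finitely generated submodules gives $N^\vee\otimes_AA_I=0$. Since $N=N^{\vee\vee}$, the complex $\RHom(W,N)$ is dual to $(N^\vee\otimes_A^LW)_0=0$. This proves (\ref{adj2}). \qed

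\medskip
Write $Y_{(z)}=\C[z]_{(z)}\otimes_{\C[z]}Y$. This functor is exact and commutes with each $\Gamma$. On a module with finite dimensional components it extracts the generalized kernel of $z$.

\begin{lemma}\label{approx}
The algebra $B_-$ is finite dimensional. For each finitely generated $M\in\cG$, the cohomology of $\Gamma_-M$ has finite dimensional components. Moreover, there is a map $M\to X(M)$ to a complex with cohomology in $\cO_+^\lambda$ and in degrees $\leq0$, which induces isomorphisms
$$\RHom(X(M),N)\cong\RHom(M,N)\quad(N\in\cO_+^\lambda),\qquad(\Gamma_-M)_{(z)}\cong\Gamma_-X(M).$$
\end{lemma}
\pf For each $k$ we construct a triangle $Q_k\to M\to C_k$. The complex $Q_k$ lies in degrees $\leq0$ and consists of finitely generated free modules with generators of charge $<-k$. The cohomology of $C_k$ has charges $\geq-k$. To obtain this, work downwards from degree zero. At each step, attach free generators which kill the submodule of the cohomology generated by its components of charge $<-k$. That submodule is finitely generated because $A$ is Noetherian.

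Let $b$ bound the charges of $H^*(\Gamma_-A)$ from above. Then $H^*(\Gamma_-Q_k)$ has charges $<b-k$. So $H^i(\Gamma_-M)_j=H^i(\Gamma_-C_k)_j$ for fixed $j$ and large $k$. For $N\in\cT_+$, the module $\gr N$ is finite over $S_+$, so $H^*(\Gamma_-N)$ has finite dimensional components by Lemma \ref{cech}(1). The cohomology modules of $C_k$ lie in $\cT_+$. Hence $H^i(\Gamma_-M)_j$ is finite dimensional.

If $M\in\cT_-$, then $\Gamma_-M=M$ by (b). Taking $M=A/AA_{>0}$, we see that $B_-=M_0$ is finite dimensional. Consequently all the preceding results also hold with the signs exchanged.

By Lemma \ref{growth}(2), the cohomology of $(\Gamma_-Q_k)_{(z)}$ lies in $\cO_-^\lambda$. Its charges are $<b-k$, whereas the highest charge of a nonzero object of $\cO_-^\lambda$ lies in a fixed finite set. So it vanishes for large $k$. For large $k$ we also have $\RHom(Q_k,N)=0$ for all $N\in\cO_+^\lambda$. Then $X(M)=(C_k)_{(z)}$ has the required properties. \qed

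\subsection{The derived equivalence}
By the preceding lemmas, $\Gamma_\mp$ sends complexes with cohomology in $\cO_\pm^\lambda$ to complexes with cohomology in $\cO_\mp^\lambda$. The next lemma says that it shifts a module of growth $e$ by $e$, up to terms of smaller growth.

\begin{lemma}\label{shift}
Let $X$ be a complex with cohomology in $\cO_\pm^\lambda$, bounded above, and let $m\in\Z$. Suppose that $e=\max_{k<m}d(H^kX)$ is nonnegative and is attained at $k_0<m$. Then $d(H^k(\Gamma_\mp X))\leq e$ for $k<m+e$, with equality for $k=k_0+e$.
\end{lemma}
\pf We take the upper signs. For nonzero $N\in\cO_+^\lambda$, the module $H^i(\gr\Gamma_-N)$ is dual to a finite $S_+$-module. By local duality, this module has dimension at most $i$, vanishes for $i>d(N)$, and has dimension $d(N)$ for $i=d(N)$. By Lemma \ref{cech}(1), the same three statements hold for $H^i(\Gamma_-N)$ and its growth. The last one uses the equality of Euler characteristics.

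Now consider the spectral sequence $H^i(\Gamma_-H^kX)\Rightarrow H^{i+k}(\Gamma_-X)$. A term with $i+k<m+e$ has $k<m$ or $i<e$, so its growth is at most $e$. The term $(i,k)=(e,k_0)$ has growth $e$. The differentials leaving it end at terms with $i>e$ and $k<m$, which vanish. Those entering it start at terms with $i<e$, which have smaller growth. \qed

\begin{proposition}\label{discrete}
Let $M\in\cG$ be finitely generated and satisfy the conclusion of Lemma \ref{cech}(3). Then $X(M)$ has cohomology only in degree zero.
\end{proposition}
\pf Put $X=X(M)$. By Lemma \ref{approx} and (\ref{adj3}),
$$\Gamma_+\Gamma_-X\cong(\Gamma_+\Gamma_0M)_{(z)}.$$
Use the spectral sequence $H^i(\Gamma_+H^q\Gamma_0M)\Rightarrow H^{i+q}(\Gamma_+\Gamma_0M)$ and property (c). They show that each composition factor of $H^k(\Gamma_+\Gamma_-X)$ is killed by some $J_q$ with $0\leq q\leq k$. Lemma \ref{growth}(3) gives
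\begin{equation}\label{half}
2\,d\bigl(H^k(\Gamma_+\Gamma_-X)\bigr)\leq k\qquad\text{for all }k.
\end{equation}
Suppose that $X$ has cohomology in a negative degree. Let $e=\max_{k<0}d(H^kX)$ be attained at $k_0<0$. Apply Lemma \ref{shift} to $X$ with $m=0$, and then to $\Gamma_-X$ with $m=e$. We find that $H^{k_0+2e}(\Gamma_+\Gamma_-X)$ has growth $e$. This contradicts (\ref{half}). \qed

\medskip
We can now prove the main result of this section.

\begin{theorem}\label{algebra}
Let $A$ satisfy (A1)--(A3). Then $B_-$ is finite dimensional, and the following hold.\\
(1) The categories $\cO_\pm^\lambda$ have enough projectives, and $D^b(\cO_\pm^\lambda)\to D^b(\cG)$ is fully faithful.\\
(2) $\Gamma_-$ induces an equivalence $D^b(\cO_+^\lambda)\cong D^b(\cO_-^\lambda)$. It respects the decomposition by generalized eigenvalues of any central element of $A$.
\end{theorem}
\pf The claim about $B_-$ is in Lemma \ref{approx}.

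(1) Let $A(-j)$ be the free module with a generator of charge $j$. By Proposition \ref{discrete}, $P_j=X(A(-j))$ lies in $\cO_+^\lambda$. For $N\in\cO_+^\lambda$ we have $\Hom(P_j,N)=N_j$ and $\Ext_{\cG}^{>0}(P_j,N)=0$. Every object of $\cO_+^\lambda$ therefore has a resolution by finite sums of the $P_j$, and this resolution computes $\Ext$ in both categories. The other sign is symmetric.

(2) By (1), we may identify $D^b(\cO_\pm^\lambda)$ with the category of bounded complexes in $\cG$ with cohomology in $\cO_\pm^\lambda$. For $N,N'\in D^b(\cO_+^\lambda)$, we use (\ref{adj2}) and then (\ref{adj1}) with the opposite sign:
$$\RHom(N,N')\cong\RHom(\Gamma_-N,N')\cong\RHom(\Gamma_-N,\Gamma_-N').$$
So $\Gamma_-$ is fully faithful. For $M\in\cO_-^\lambda$ we have $\Gamma_-X(M)\cong M$. If $X(M)$ had cohomology below degree $-r$, Lemma \ref{shift} with $m=-r$ would give $M$ cohomology in a negative degree. Thus $X(M)$ is bounded, and $\Gamma_-$ is essentially surjective. The last claim follows from (c). \qed

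\section{Rationality and change of Virasoro element}

We return to $V$, and first cross the walls through a single point $h\in\h$. Let $\nu\in\h$ have integral eigenvalues, and assume that $h\pm\epsilon\nu$ is generic for all small $\epsilon>0$. Put $h_\pm=h\pm\epsilon\nu$, with $\epsilon$ rational and so small that the segments $(h,h_\pm]$ meet no wall. Grade $A_{h,N}$ by the eigenvalues of $\operatorname{ad}\nu_{(0)}$. By Lemma \ref{filtration}, it satisfies (A1) and (A2).

\begin{proposition}\label{crossing}
Suppose that $\Zhu_{h_+}$ is finite dimensional.\\
(1) Every $A_{h,N}$ satisfies (A3), and $\Zhu_{h_-}$ is finite dimensional.\\
(2) $\Phi$ maps $\cO_\pm(A_{h,N})$ to $\cO_{h_\pm}$.\\
(3) $D^b(\cO_{h_+})\cong D^b(\cO_{h_-})$.
\end{proposition}
\pf Let $A=A_{h,N}$ and $X\in\cT_\pm$. Then $\Phi(X)$ is graded by the degree $n$ and the charge $j$. Letters of positive $h$-degree have positive $h_\pm$-degree, so $n\pm\epsilon j$ is bounded below by (\ref{induced}). After a shift, this grading makes $\Phi(X)$ a finitely generated $\omega_{h_\pm}$-admissible module.

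Take $X=A/AA_{<0}$. By Lemma \ref{finite}(1), $B_+=X_0$ is finite dimensional. By Theorem \ref{algebra}, so is $B_-$. A vector $w\in\Omega_{h_-}(M)$ lies in $\Omega_h(M)$, and it is killed by the elements of $A_{h,0}$ of positive charge. Hence $\Zhu_{h_-}w$ lies in a cyclic module over the algebra $B_-$ of $A_{h,0}$. This proves (1) and (2).

For (3), note that $L_h(0)$ is locally finite on the objects of $\cO_{h_\pm}$. Since $\Omega_{h_\pm}\subset\Omega_h$, its eigenvalues on a simple object lie in $\mu+\frac1K\Z_{\geq0}$, where $\mu$ is the lowest one. Let $\Lambda$ be the finite set of these $\mu$, for both signs together. Choose a finite set $\Xi\subset\C$, whose elements are distinct modulo $\frac1K\Z$, and choose $N$, such that
$$\Lambda\subset\Xi+\{0,\tfrac1K,\dots,N\}.$$
Then $\cO_{h_\pm}=\bigoplus_{c\in\Xi}\cO_{h_\pm}^c$, where $L_h(0)$ has eigenvalues in $c+\frac1K\Z_{\geq0}$ on $\cO_{h_\pm}^c$. Grade $M\in\cO_{h_\pm}^c$ by taking $M(n)$ to be the generalized eigenspace for $c+n$.

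Let $\cO_\pm(A)_c$ be the part of $\cO_\pm(A)$ on which $\zeta-c$ is nilpotent. The $A$-module $M_{\leq N}$ has finite length. It lies in $\cO_\pm(A)_c$, because the eigenvalues of $L_h(0)\pm\epsilon\nu_{(0)}$ have real parts bounded below. Conversely, $\Phi$ maps $\cO_\pm(A)_c$ to $\cO_{h_\pm}^c$. The kernel and cokernel of $\Phi(M_{\leq N})\to M$ lie in $\cO_{h_\pm}^c$ and vanish in degrees $\leq N$. By the choice of $N$, they are zero. Together with (\ref{induced}), this gives
$$\cO_{h_\pm}\cong\bigoplus_{c\in\Xi}\cO_\pm(A)_c.$$
Now (3) follows from Theorem \ref{algebra}(2). \qed

\begin{theorem}\label{derived}
Suppose that $\Zhu_h$ is finite dimensional for one $h\in\h$. Then it is finite dimensional for every generic $h$. Moreover,
$$D^b(\cO_h)\cong D^b(\cO_{h'})$$
whenever $\Zhu_h$ and $\Zhu_{h'}$ are finite dimensional. In particular, all these categories have the same number of simple objects.
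\end{theorem}
\pf By Lemma \ref{chamber}, a point with finite dimensional Zhu algebra can be replaced by a nearby generic point without changing its category. So let $h$ and $h'$ be generic, with $\Zhu_h$ finite dimensional. Let $\nu$ be a positive integer multiple of $h'-h$ with integral eigenvalues. The segment from $h$ to $h'$ meets the walls in finitely many points, all of which lie in $\h$. Apply Proposition \ref{crossing} at these points and Lemma \ref{chamber} between them. The number of simple objects is the rank of the Grothendieck group. \qed

\begin{theorem}\label{main}
The following conditions are equivalent.\\
(1) $V$ is $\omega_h$-rational for some $h\in\h$.\\
(2) $V$ is $\omega_h$-rational for every generic $h\in\h$.\\
If they hold and $h\in\h$ is arbitrary, then $V$ is $\omega_h$-rational if and only if $\Zhu_h$ is finite dimensional.
\end{theorem}
\pf An abelian category whose objects have finite length is semisimple if and only if every distinguished triangle in its bounded derived category splits. So the result follows from Theorem \ref{derived} and Lemma \ref{finite}. \qed

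\section{Zhu algebras on the walls}

In this section we describe $\Zhu_h$ for a rational $V$ and arbitrary $h$. We need two further results on filtered algebras.

\subsection{Maximal ideals}

\begin{proposition}\label{factor}
Let $A$ satisfy (A1)--(A3), and suppose that $\cO_+(A)$ is semisimple. If a maximal ideal $J$ kills a nonzero object of $\cT_+$, then $A/J$ is a direct factor of $A$.
\end{proposition}
\pf Passing to a simple quotient, we may assume that $J$ kills a simple $L\in\cO_+^\lambda$. Put $L'=\Gamma_-L$. For $M$ as in Proposition \ref{discrete}, Section 3 gives natural isomorphisms
\begin{equation}\label{concentrated}
\RHom(L',M)\cong\RHom(L',(\Gamma_-M)_{(z)})\cong\RHom(L,X(M))=\Hom(L,X(M)).
\end{equation}
The last equality uses semisimplicity and Theorem \ref{algebra}(1). The same holds over $A/J$, with the same complex $L'$.

The bimodules $E^q=\Ext_A^q(A/J,A)$ are good. Indeed, let $\tilde E^q$ be the corresponding $\Ext$ module over the Rees algebra. Then $\tilde E^q/\tau\tilde E^q$ embeds in $\Ext_{\gr A}^q(\gr(A/J),\gr A)$, which is finite over $S$ and on which the two actions of $S$ agree. Hence (\ref{concentrated}) applies over $A/J$ to each $E^q(-j)$. The spectral sequence
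$$\Ext_{A/J}^p(L',E^q(-j))\Rightarrow\Ext_A^{p+q}(L',A(-j))$$
is therefore concentrated at $p=0$. So every morphism $L'\to A(-j)$ factors through $E^0(-j)$. By (\ref{concentrated}) over $A$, every morphism $L\to P_j$ factors through $X(E^0(-j))$.

Choose a surjection $P_j\to L$. It splits, so the composite $X(E^0(-j))\to P_j\to L$ is nonzero. Hence $E^0L\neq0$. Since $E^0=\{a\mid Ja=0\}$ is an ideal and $J$ is maximal, there is $f\in1+J$ with $Jf=0$.

The same argument applies to the opposite algebra and the graded dual of $L$. It gives $f'\in1+J$ with $f'J=0$. Then $f=f'f=f'$, and this element is a central idempotent with $J=(1-f)A$. \qed

\medskip
The next lemma supplies the modules needed in Proposition \ref{factor}.

\begin{lemma}\label{existence}
Let $A\neq0$ satisfy (A1)--(A3), with all $x_i$ of nonzero charge. Let $Y\subset\C^r$ be the support of $\gr A$. Let $Y^+$ (resp.\ $Y^-$) be the part of $Y$ on which the variables $x_-$ of negative charge (resp.\ $x_+$ of positive charge) vanish. If $\dim Y^++\dim Y^-\leq\dim Y$, then $\cT_+\neq0$.
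\end{lemma}
\pf Write the bigraded Hilbert series of $\gr A$ as a rational function, using a finite free resolution over $S$. Since no variable has charge zero, we can set the filtration variable equal to $1$. This gives a rational function $H(t)$ of the charge variable. By Lemma \ref{cech}(1), its expansion at $t=0$ is the graded Euler characteristic of $\Gamma_+A$. So it suffices to prove that $H\neq0$.

Filter $\gr A$ by the ideals generated by the monomials in $x_+$ of charge at least $m$, for $m\geq0$. The associated graded $S$-module $G$ is finite and has the same bigraded Hilbert series. In particular, its dimension is $n=\dim Y$. If a bihomogeneous polynomial $f$ kills $\gr A$, then $f(x_+,0)$ and $f(0,x_-)$ kill $G$, since each of them is zero or is the initial form of $f$. Thus $G$ is supported on $Y^+\times Y^-$.

Take a filtration of $G$ whose quotients are shifts of modules $S/\mathfrak p$, with $\mathfrak p$ a bihomogeneous prime. A quotient of dimension less than $n$ contributes to $H$ a pole of order less than $n$ at $t=1$ \cite[Chapter 8]{MS}. A quotient of dimension $n$ is the coordinate ring of $Z^+\times Z^-$, where $Z^\pm$ is a component of $Y^\pm$ of maximal dimension. Its contribution to the coefficient of $(1-t)^{-n}$ is nonzero and has sign $(-1)^{\dim Y^-}$. These contributions cannot cancel. \qed

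\subsection{Zhu algebras of rational vertex superalgebras}
Let $R_V=V/V_{(-2)}V$, and let $X_V$ be the reduced spectrum of its even part. Let $V^0$ be the subalgebra of vectors of integral weight and charge zero, and let $V^+$ be the sum of the other homogeneous components. Following \cite{AE1}, we call $V$ {\em relatively cofinite} if $R_V/(V^+)$ is finite dimensional. We also consider the following condition.

\medskip\noindent
(S) $X_V$ has finitely many symplectic leaves, and the symplectic form of each leaf extends to a regular form on a resolution of singularities of its closure.

\medskip
Condition (S) holds for closed Poisson subvarieties of the nilpotent cone of a semisimple Lie algebra \cite{P}. It also holds whenever $X_V$ has symplectic singularities \cite{Ka}.

\begin{lemma}\label{isotropic}
Assume (S), and let $\nu\in\h$ have integral eigenvalues. The points of a leaf $\Sigma$ which flow to the vertex under the $\C^\times$-action defined by $\nu$ form an isotropic subvariety of $\Sigma$.
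\end{lemma}
\pf Choose a projective resolution of $\overline\Sigma$ which is an isomorphism over $\Sigma$ and is equivariant for $\nu$ and for the conformal scaling. Let $\eta$ be the extended form, and let $Z$ be a component of the subvariety. On a dense open subset of $Z$, the limit of the flow defines a morphism $p$ to the fibre over the vertex. Since $\eta$ is invariant under the flow, $\eta|_Z=p^*\eta$.

The closure $W$ of the image of $p$ is projective and stable under scaling. Scaling acts trivially on the regular forms of an equivariant resolution of $W$, since these embed in its cohomology. But it multiplies $\eta$ by a nontrivial character. Hence $\eta$ vanishes on the smooth locus of $W$. \qed

\begin{theorem}\label{walls}
Suppose that $V$ satisfies the equivalent conditions of Theorem \ref{main}, and let $h\in\h$ be arbitrary.\\
(1) Every finite dimensional $\Zhu_h$-module is projective and injective.\\
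(2) If $V$ is relatively cofinite and satisfies (S), then $\Zhu_h$ is a finite product of simple superalgebras. Moreover, $\Omega_h$ is an equivalence from the category of weak modules admitting an $\omega_h$-admissible grading to the category of $\Zhu_h$-modules.
\end{theorem}
\pf Choose $\nu\in\h$ with integral eigenvalues on which no nonzero charge of a generator vanishes. By Proposition \ref{crossing}, Theorem \ref{main} and (\ref{induced}), each $A_{h,N}$ satisfies (A1)--(A3) and $\cO_+(A_{h,N})$ is semisimple. Part (1) follows by applying Proposition \ref{factor} to the annihilators of finite dimensional simple $A_{h,0}$-modules.

For (2), we first show that every nonzero quotient $R$ of $A_{h,0}$ has a nonzero module in $\cT_+$. Let $o(v)$ be the mode of $v$ of $h$-degree zero, taken to be $0$ if there is none. By Lemma \ref{pbw}, the symbol of $o(v)$ defines a homomorphism $R_V\to\gr R$, and $\gr R$ is finite over its image. Let $Y\subset X_V$ be the zero set of the kernel. By relative cofiniteness, $\gr R$ is finite over the symbols of the even letters of $h$-degree zero and nonzero charge. We use these as the $x_i$. They map $Y$ finitely onto the support of $\gr R$.

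The variety $Y$ is fixed pointwise by the Poisson automorphism $g=\exp(2\pi iL_h(0))$, which has finite order. For $g$-invariant $u$ and $v$ with $u$ even, we have $[o(u),o(v)]=o(u_{(0)}v)$ modulo terms of smaller length. So $Y$ is stable under the Hamiltonian vector fields of $g$-invariant functions. It is therefore a union of components of the symplectic manifolds $\Sigma^g$, where $\Sigma$ runs over the leaves. By Lemma \ref{isotropic} for $\pm\nu$, both attracting sets in $Y$ have dimension at most $\frac12\dim Y$. Lemma \ref{existence} now gives the required module.

Next let $J$ be a maximal ideal of $A=A_{h,N}$, and put $R=A/J$. Let $e_n$ be the projection onto degree $n$, and take the least $n$ with $e_n\notin J$. Then $\Phi(R)$ vanishes below degree $n$. Hence $R'=e_nRe_n$ is a nonzero quotient of $A_{h,0}$, and $Re_n=\sum_{u_+}u_+R'$ is finite over $R'$. Choose a nonzero $R'$-module $X$ in $\cT_+$. Then $Re_n\otimes_{R'}X$ is a nonzero $R$-module in $\cT_+$. By Proposition \ref{factor}, $A/J$ is a direct factor of $A$. This holds for every maximal ideal, and $A$ is Noetherian. So $A$ is a finite product of simple algebras. The case $N=0$ is the assertion about $\Zhu_h$.

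Finally, let $M$ be an $h$-graded module. Let $M'$ be the submodule generated by $M(0)$, and let $M''$ be the largest graded submodule which vanishes in degree zero. Write $A=Ae_0A\times A''$. In degrees $\leq N$, the two submodules are $Ae_0A\cdot M_{\leq N}$ and $A''\cdot M_{\leq N}$. Since $N$ is arbitrary, $M=M'\oplus M''$.

Now take $\Phi$ with $N=0$. If $M=M'$, then $M''=0$, so $\Omega_h(M)=M(0)$. In this case the kernel of $\Phi(M(0))\to M$ lies in $\Phi(M(0))''=0$. For general $M$, repeating the decomposition on $M''$ expresses $M$ as a direct sum of shifts of such modules. Thus $\Phi$ and $\Omega_h$ are inverse equivalences. \qed

\begin{remark}\rm
Theorem \ref{main} applies to all the affine superalgebras and minimal $W$-algebras shown to be rational in \cite{Lin}, with $\h$ the full rational Cartan subalgebra of the even currents. For the affine examples, the even currents generate a tensor product of simple affine vertex algebras at admissible levels. So $X_V$ lies in a nilpotent cone by \cite{A1}. This cone meets the Cartan subalgebra only at zero, and hence Theorem \ref{walls}(2) applies too, in particular to the Sugawara element. For $V=V_k(\g)$, it recovers the product decomposition in \cite{AE2}.
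\end{remark}

\end{document}
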